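\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\shP}{\#\mathrm{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Lyapunov exponents without positivity]{Effective estimates on top Lyapunov exponents without positivity}
\author{Claude}
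\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct approximations, with explicit error bounds, to the top Lyapunov exponent of a random product of matrices which need not preserve any cone. They give $n$ digits in time polynomial in $n$ for every finitely supported random walk on a discrete subgroup of $\SL_2(\C)$, $\mathrm{SO}(m,1)$ or $\mathrm{SU}(m,1)$, or on a projective Anosov group, and for positive matrices of any size. We also show that some hypothesis is needed even for real $2\times2$ matrices. All of their exponents can be computed in polynomial time if and only if $\FP=\shP$, and under the exponential time hypothesis there are seven such matrices for which time $\exp(n/\log^3n)$ is not enough.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix invertible complex $d\times d$ matrices $\A=\{A_1,\ldots,A_k\}$, where $d\geq2$, and a positive probability vector $\p=(p_1,\ldots,p_k)$. Write $G_n=A_{i_1}\cdots A_{i_n}$, where the indices are independent with law $\p$. The \emph{top Lyapunov exponent} is
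$$\Lambda=\lim_{n\to\infty}\frac{L_n}{n},\qquad L_n=\E\log\norm{G_n}.$$
We use the Hilbert--Schmidt norm throughout. Our subject is the amount of work needed to find $\Lambda$ to a guaranteed accuracy. We say that $\Lambda$ is \emph{computable in time $t(n)$} if some Turing machine, with oracle access to arbitrarily accurate approximations of the entries and probabilities, outputs $\Lambda$ to within $2^{-n}$ in at most $t(n)$ steps. The machine may depend on $(\A,\p)$.

Dividing each $A_i$ by a $d$th root of its determinant subtracts $\frac1d\sum_ip_i\log|\det A_i|$ from $\Lambda$. We may therefore take $\A\subset\SL_d(\C)$, so that $\Lambda\geq0$. Put
$$K=\max_{i}\max\{\norm{A_i},\norm{A_i^{-1}}\},\qquad \rho(g)=\frac{\norm{\wedge^2g}}{\norm{g}^2}.$$
The quantity $\rho(g)$ is comparable to the ratio $\sigma_2(g)/\sigma_1(g)$ of the two largest singular values.

\begin{ass}\label{ass}
$\A\subset\SL_d(\C)$, and there is $\kappa\in(0,2]$ such that $\rho(g)\leq\norm{g}^{-\kappa}$ for every non-empty product $g$ of elements of $\A$.
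\end{ass}

For $d=2$ this is no restriction, since $\rho(g)=\norm g^{-2}$. In general it says that a product of large norm is nearly of rank one. Long products are allowed to have small norm.

Building on Pollicott's determinant method \cite{pol}, Jurga and Morris proved the following.

\begin{thm}[Jurga and Morris \cite{jm}]\label{thm jm}
Let $\A$ consist of positive invertible $2\times2$ matrices. From the eigenvalues of the products of length at most $N$ one can form an approximation to $\Lambda$ with error at most $C\exp(-\gamma N^2)$, where $C,\gamma>0$ are explicit.
\end{thm}

There are about $k^N$ such products, so $n$ digits take time $\exp(O(\sqrt n))$; see also \cite{pol2}. Bandtlow and Slipantschuk \cite{bs} obtained convergence exponential in the size of an interpolation matrix. Alibabaei \cite{al1,al2} showed that $O(n^3)$ arithmetic operations suffice for projectively uniformly hyperbolic real $2\times2$ matrices and for certain non-negative ones, and treated a nearest-neighbour walk on a free group by recoding it. These methods rely on an invariant cone or multicone, possibly after recoding. For random walks on hyperbolic triangle groups, where there is no such cone, Pollicott and Vytnova \cite{pv} obtained rigorous bounds to a few decimal places.

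Our main theorem needs no cone. Its cost is governed by the number of \emph{distinct products of polynomially bounded norm}. For $N\geq2$ define
\begin{equation}\label{constants}
R=(2K^4N^2)^{1/\kappa},\qquad D=(10K^2R)^d,\qquad T=(40NK^4D^2)^{1/\kappa}.
\end{equation}
Thus $T$ is polynomial in $N$; for $d=\kappa=2$ we have $T<1300K^{10}N^{5/2}$.

\begin{thm}\label{main}
Suppose that Assumption \ref{ass} holds. Let $V_N$ be the number of distinct matrices of norm at most $2KT$ among the products of length at most $N$, the empty product included. The number $\Lambda_N$ defined in \eqref{approx} can be evaluated with at most $kN^{c_d}V_N^4$ arithmetic operations, comparisons and logarithms, where $c_d$ depends only on $d$, and
\begin{equation}\label{error}
|\Lambda-\Lambda_N|\leq4^{-N}+2K^4\sum_{n\geq N-1}\E\rho(G_n).
\end{equation}
Unless $\Lambda=0$, the right hand side is at most $C\exp(-\gamma N)$ for explicit constants $C,\gamma>0$.
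\end{thm}

Recall that $\A$ is \emph{dominated} if $\sigma_2(g)/\sigma_1(g)\leq C\theta^n$ for all products $g$ of length $n$, where $\theta<1$. Every finite set of positive matrices is dominated.

\begin{cor}\label{cor}
The exponent $\Lambda$ is computable in polynomial time if either
\begin{enumerate}
\item[(a)] Assumption \ref{ass} holds and $\A$ generates a discrete group, or
\item[(b)] $\A$ is dominated.
\end{enumerate}
Case (a) includes every finite subset of every discrete subgroup of $\SL_2(\C)$, $\mathrm{SO}(m,1)$ or $\mathrm{SU}(m,1)$, and of every projective Anosov group.
\end{cor}

We now give the constants in Theorem \ref{main}. For multiples of positive matrices let $\tau=\sum_ip_i\tau(A_i)<1$, where $\tau(A_i)$ is the Birkhoff contraction coefficient. Then
\begin{equation}\label{posbound}
|\Lambda-\Lambda_N|\leq4^{-N}+\frac{2K^4\sqrt{d-1}}{1-\tau}\,\tau^{N-1}.
\end{equation}
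In general, let $\pi$ be a diagonal block of a unitary block triangularisation of $\A$; if $\A$ is irreducible then $\pi(g)=g$. Choose $\pi$ and $m\geq1$ so that
\begin{equation}\label{chi}
\chi:=\frac1m\min_{|v|=1}\E\log|\pi(G_m)v|>0.
\end{equation}
This condition involves finitely many products, and it can be met whenever $\Lambda>0$. Then
\begin{equation}\label{genbound}
|\Lambda-\Lambda_N|\leq4^{-N}+\frac{6K^4}{1-e^{-\gamma}}\,e^{-\gamma(N-1)},\qquad
\gamma=\frac\chi2\min\Big\{\kappa,\frac{\chi}{m\log^2K}\Big\}.
\end{equation}
In the setting of Theorem \ref{thm jm}, therefore, $\Lambda_{N^2}$ has an error of the same form at a cost polynomial in $N$. The degree of the polynomial is large, and for positive $2\times2$ matrices the methods of \cite{bs,al2} are faster. What we gain over them is the range of matrices covered.

One would like to have Corollary \ref{cor}, or at least the running time of Theorem \ref{thm jm}, for all invertible $2\times2$ matrices. Under standard complexity conjectures both statements are false. Here $\FP$ is the class of functions computable in polynomial time and $\shP$ is Valiant's counting class \cite{va}. Their equality would imply $\mathrm P=\mathrm{NP}$. We use the \emph{exponential time hypothesis} in the form that satisfiability of 3-CNF formulae with $m$ clauses cannot be decided in time $2^{o(m)}$; see \cite{ipz}.

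\begin{thm}\label{hard}
\leavevmode
\begin{enumerate}
\item[(a)] $\Lambda$ is computable in polynomial time for every finite set of invertible real $2\times2$ matrices and every $\p$ if and only if $\FP=\shP$.
\item[(b)] Under the exponential time hypothesis there is such a set for which $\Lambda$ is not computable in time $O(\exp(n/\log^3n))$.
\end{enumerate}
In both parts the counterexample consists of seven equally likely matrices, and is strongly irreducible and proximal.
\end{thm}

Time $\exp(O(n))$ always suffices for invertible $2\times2$ matrices, so (b) is sharp up to the logarithmic factor. The earlier hardness results of Tsitsiklis and Blondel \cite{tb} use singular matrices of larger size. Our counterexamples come from a limiting construction, and we do not know whether their entries can be taken to be algebraic.

In \S\ref{prel} we prove three inequalities for norms of products. They are used in \S\ref{sec approx} to define $\Lambda_N$, and its error and cost are bounded in \S\ref{est}. The groups named in Corollary \ref{cor} are discussed in \S\ref{eg}, and Theorem \ref{hard} is proved in \S\ref{further}.

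\section{Preliminaries}\label{prel}

In \S\S\ref{prel}--\ref{est} we fix $N\geq2$ and suppose that Assumption \ref{ass} holds. The singular value decomposition shows that for $g,h\in\SL_d(\C)$
\begin{equation}\label{basic}
\norm g\geq\sqrt d,\qquad\norm{gh}\geq\frac{\norm h}{\norm g^{d-1}},\qquad
\frac1{\norm g^{2}}\leq\rho(g)\leq\min\Big\{\frac1{\sqrt2},\sqrt{d-1}\,\frac{\sigma_2(g)}{\sigma_1(g)}\Big\}.
\end{equation}
Since $\rho\leq2^{-1/2}$, any bound $\sigma_2(g)/\sigma_1(g)\leq C\norm g^{-c}$ with $c>0$ implies Assumption \ref{ass} for some $\kappa$. Note also that $T\geq6K^2D$, because $\kappa\leq2$.

\subsection{A four-term inequality}

\begin{lma}\label{four}
For all $d\times d$ matrices $a,g,b$,
$$\big|\norm{agb}\norm g-\norm{ag}\norm{gb}\big|\leq2\norm a\norm b\norm{\wedge^2g}.$$
If $a,b\in\A$ and $g\neq0$, then
\begin{equation}\label{mixed}
\left|\log\frac{\norm{agb}\norm g}{\norm{ag}\norm{gb}}\right|\leq2K^4\rho(g).
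\end{equation}
\end{lma}

\begin{proof}
Let $F$ exchange the factors of $\C^d\otimes\C^d$. Then
$$agb\otimes g-F(gb\otimes ag)=(a\otimes I)(I-F)(g\otimes g)(b\otimes I).$$
The two terms on the left have norms $\norm{agb}\norm g$ and $\norm{ag}\norm{gb}$. The operator $I-F$ is twice the projection onto the antisymmetric tensors, so $\norm{(I-F)(g\otimes g)}=2\norm{\wedge^2g}$. This proves the first inequality. If $a,b\in\A$, the numerator and denominator in \eqref{mixed} are both at least $K^{-2}\norm g^2$, and the second follows.
\end{proof}

\subsection{Cancellation in matrix products}

For a word $i_1\ldots i_n$ and $0\leq s\leq t\leq n$ write $g_{s,t}=A_{i_{s+1}}\cdots A_{i_t}$. The next lemma is the key to the construction. It says that two consecutive blocks cannot cancel by more than a polynomial factor unless the norm drops at some intermediate time. It plays the role of the exponential divergence of geodesics in a hyperbolic space; compare the Morse lemmas of \cite{klp,bps}, which concern quasigeodesics.

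\begin{lma}\label{cancel}
Let $0\leq m\leq n\leq N$ and suppose that $\norm{g_{0,t}}\geq\norm{g_{0,m}}/(2K)$ for all $m\leq t\leq n$. Then $\norm{g_{0,n}}\geq D^{-1}\norm{g_{0,m}}\norm{g_{m,n}}$.
\end{lma}

\begin{proof}
Put $\ell(s,t)=\log\norm{g_{s,t}}$. Let $s\in[0,m]$ be the least integer for which there is $t\in[m,n]$ with $\norm{g_{s,t}}\leq KR$, and fix such a $t$. These exist because $g_{m,m}=I$.

For $1\leq s'\leq s$ and $m\leq t'<n$, minimality gives $\norm{g_{s',t'}}\geq\norm{g_{s'-1,t'}}/K>R$. By \eqref{mixed} and Assumption \ref{ass},
$$|\ell(s'-1,t'+1)-\ell(s'-1,t')-\ell(s',t'+1)+\ell(s',t')|\leq2K^4R^{-\kappa}=N^{-2}.$$
Summing over $1\leq s'\leq s$ and $m\leq t'<u$ we obtain
\begin{equation}\label{rect}
|\ell(0,u)-\ell(0,m)-\ell(s,u)+\ell(s,m)|\leq1\qquad(m\leq u\leq n).
\end{equation}
Taking $u=t$ and using the hypothesis gives
$$\ell(s,m)\leq\ell(s,t)+\log(2K)+1\leq\log(2eK^2R).$$
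Taking $u=n$ and using \eqref{basic} gives
$$\ell(0,n)-\ell(0,m)\geq\ell(s,n)-\ell(s,m)-1\geq\ell(m,n)-d\,\ell(s,m)-1.$$
Since $e(2eK^2R)^d\leq D$, the lemma follows.
\end{proof}

\subsection{The avalanche principle}

We need a form of the avalanche principle of Goldstein and Schlag \cite{gs}; see \cite{dk} for higher dimensions. We prove it here in order to fix the constants.

\begin{lma}\label{aval}
Let $m\leq N$ and let $h_1,\ldots,h_{m+1}$ be products of elements of $\A$. Suppose that $\norm{h_r}>T$ and $\norm{h_rh_{r+1}}\geq D^{-1}\norm{h_r}\norm{h_{r+1}}$ for $1\leq r\leq m$. Then
$$\norm{h_1\cdots h_{m+1}}=\xi\,\norm{h_1}\prod_{r=1}^m\frac{\norm{h_rh_{r+1}}}{\norm{h_r}}\qquad\text{with }0.9\leq\xi\leq1.11.$$
\end{lma}

\begin{proof}
We have $\xi=u_1\cdots u_m$, where
$$u_r=\frac{\norm{h_1\cdots h_{r+1}}\norm{h_r}}{\norm{h_1\cdots h_r}\norm{h_rh_{r+1}}}.$$
It suffices to show that $|u_r-1|\leq1/(10N)$. Clearly $u_1=1$. For $r\geq2$ put $a=h_1\cdots h_{r-1}$, $g=h_r$ and $b=h_{r+1}$. By induction $u_{r-1}\geq\frac12$, so $\norm{ag}\geq\norm a\norm g/(2D)$. Lemma \ref{four} now gives
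\[|u_r-1|\leq2\,\frac{\norm a\norm g}{\norm{ag}}\,\frac{\norm g\norm b}{\norm{gb}}\,\rho(g)\leq4D^2T^{-\kappa}\leq\frac1{10N}.\qedhere\]
\end{proof}

\section{Approximations of $\Lambda$}\label{sec approx}

We shall cut each product $G_n$ into blocks to which Lemma \ref{aval} applies. This determines $\norm{G_n}$ up to a bounded factor. The expected logarithm of that factor is then recovered from its moments.

\subsection{Cutting a product into blocks}

The blocks are kept on a stack. Stacks and last-exit decompositions are classical tools for virtually free groups \cite{ms,lal}, and related ideas for hyperbolic groups and spaces appear in \cite{loh,gou}.

Divide $\SL_d(\C)$ into \emph{small} and \emph{large} matrices in any way such that small matrices have norm at most $2T$ and large matrices have norm greater than $T$. For Theorem \ref{main} we take small to mean $\norm g\leq T$. The extra freedom is used only when we round.

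A \emph{configuration} $(h_1,\ldots,h_m;h)$ consists of a stack of $m\geq0$ large matrices, with $h_m$ on top, and a small matrix $h$. Start with the empty stack and $h=I$, and read a word from left to right. On reading the letter $i$, make the first of these moves which applies.
\begin{itemize}
\item \emph{Pop}: if $m\geq1$ and $h_mhA_i$ is small, pass to $(h_1,\ldots,h_{m-1};h_mhA_i)$.
\item \emph{Push}: if $hA_i$ is large, pass to $(h_1,\ldots,h_m,hA_i;I)$.
\item \emph{Stay}: pass to $(h_1,\ldots,h_m;hA_i)$.
\end{itemize}
After $n$ letters there are times $0=t_0<t_1<\cdots<t_m\leq n$ with $h_r=g_{t_{r-1},t_r}$ and $h=g_{t_m,n}$. In particular $g_{0,n}=h_1\cdots h_mh$. Moreover $T<\norm{h_r}\leq2KT$.

\begin{prop}\label{aligned}
After $n\leq N$ letters, the matrices $h_1,\ldots,h_m$ and $h_{m+1}:=h$ satisfy the hypotheses of Lemma \ref{aval}.
\end{prop}

\begin{proof}
We show by induction on $n$ that
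\begin{equation}\label{inv}
\norm{g_{t_{r-1},t}}>T\qquad\text{for }1\leq r\leq m\text{ and }t_r\leq t\leq n.
\end{equation}
Since $T\geq\norm{h_r}/(2K)$, the proposition at time $n$ follows from \eqref{inv} by applying Lemma \ref{cancel} to the subword which spells $h_rh_{r+1}$.

Suppose that \eqref{inv} holds at time $n<N$. For $r<m$ we may then apply Lemma \ref{aval} to $h_r,\ldots,h_{m+1}$. We have $\norm{h_jh_{j+1}}/\norm{h_j}\geq T/D$ for $j<m$, and $\norm{h_mh}/\norm{h_m}\geq1/(2K)$ by \eqref{inv}. Hence
$$\norm{g_{t_{r-1},n}}\geq0.9\,T\cdot\frac TD\cdot\frac1{2K}>KT,$$
and so $\norm{g_{t_{r-1},n+1}}>T$. For $r=m$, either $g_{t_{m-1},n+1}$ is large or $h_m$ is popped. Finally, a newly pushed matrix is large. Thus \eqref{inv} holds at time $n+1$.
\end{proof}

Let the symbol $*$ stand for the top of the empty stack, and put $h_0=*$. Define
$$q(*,b)=\norm b^2,\qquad q(a,b)=\frac{\norm{ab}^2}{\norm a^2}.$$
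For the configuration reached after $n\leq N$ random letters put
$$Q_n=\prod_{r=0}^mq(h_r,h_{r+1}),\qquad Z_n=\frac{\norm{G_n}^2}{Q_n}.$$
By Proposition \ref{aligned} and Lemma \ref{aval} we always have $|Z_n-1|\leq\frac14$. Our approximation is
\begin{equation}\label{approx}
\Lambda_N=\tilde L_N-\tilde L_{N-1},\qquad\text{where}\quad
\tilde L_n=\frac12\E\log Q_n-\frac12\sum_{j=1}^N\frac{\E(1-Z_n)^j}{j}.
\end{equation}
The Taylor series of the logarithm shows that
\begin{equation}\label{taylor}
|L_n-\tilde L_n|\leq4^{-N}/6.
\end{equation}
It remains to evaluate the expectations in \eqref{approx} without listing all words.

\subsection{The distribution of the blocks}

Start from a configuration with top $a$ and small matrix $I$, and read $t$ random letters. Let $e_t(a,h)$ be the probability that this top entry is never popped and that we finish with the original stack and small matrix $h$. Let $f_t(a,b)$ be the probability that it is never popped and that the last letter pushes $b$ directly onto it. Neither probability depends on the entries beneath $a$.

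We have $e_0(a,I)=1$ and $e_0(a,h)=0$ for $h\neq I$. For $t\geq1$,
\begin{align}
f_t(a,b)&=\sum_{\substack{i\text{ pushes at }(a,h')\\h'A_i=b}}p_i\,e_{t-1}(a,h'),\label{rec f}\\
e_t(a,h)&=\sum_{\substack{i\text{ stays at }(a,h')\\h'A_i=h}}p_i\,e_{t-1}(a,h')
+\sum_{s=1}^{t-1}\sum_b\sum_{\substack{i\text{ pops at }(b,h')\\bh'A_i=h}}p_i\,f_s(a,b)\,e_{t-s-1}(b,h'),\label{rec e}
\end{align}
where the sums with conditions run over pairs $(i,h')$. These identities classify words by their last move. In the last term, $s$ is the time at which the entry now being popped was pushed.

By independence, the probability of reaching $(h_1,\ldots,h_m;h)$ at time $n$, with given times $t_1,\ldots,t_m$, is
\begin{equation}\label{law}
e_{n-t_m}(h_m,h)\prod_{r=1}^mf_{t_r-t_{r-1}}(h_{r-1},h_r).
\end{equation}

\subsection{Moments}

It is well known that the even moments of $\norm{G_n}$ satisfy a finite linear recursion. The same device works with the weights $q$ included. For $1\leq j\leq N$ define homogeneous polynomials of degree $j$ in the entries of a $d\times d$ matrix $X$ by
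\begin{equation}\label{rec F}
F^j_{t,a}(X)=\sum_h\frac{e_t(a,h)}{q(a,h)^j}\big(\tr h^*Xh\big)^j+\sum_{s=1}^t\sum_b\frac{f_s(a,b)}{q(a,b)^j}F^j_{t-s,b}(b^*Xb).
\end{equation}
Similarly define
\begin{equation}\label{rec E}
E_{t,a}(z)=\sum_he_t(a,h)q(a,h)^z+\sum_{s=1}^t\sum_bf_s(a,b)q(a,b)^zE_{t-s,b}(z).
\end{equation}
Expanding these recursions, and using \eqref{law} and $\tr g^*g=\norm g^2$, we find that
\begin{equation}\label{moments}
\E Z_n^j=F^j_{n,*}(I),\qquad\E\log Q_n=E_{n,*}'(0).
\end{equation}

\section{Estimates}\label{est}

\subsection{Estimates on $|\Lambda-\Lambda_N|$}

Taking expectations in \eqref{mixed} gives
$$|L_{n+2}-2L_{n+1}+L_n|\leq2K^4\E\rho(G_n).$$
If $\sum_n\E\rho(G_n)$ is finite then $L_{n+1}-L_n$ converges, and its limit must be $\Lambda$. In all cases, therefore,
\begin{equation}\label{increment}
|\Lambda-(L_N-L_{N-1})|\leq2K^4\sum_{n\geq N-1}\E\rho(G_n).
\end{equation}
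Together with \eqref{taylor} this proves \eqref{error}. The next lemma gives \eqref{posbound} and \eqref{genbound}.

\begin{lma}\label{decay}
If the $A_i$ are multiples of positive matrices, then $\E\rho(G_n)\leq\sqrt{d-1}\,\tau^n$. In general, if $\Lambda>0$ then \eqref{chi} holds for some $\pi$ and $m$, and whenever it holds we have $\E\rho(G_n)\leq e^{1-\gamma n}$ with $\gamma$ as in \eqref{genbound}.
\end{lma}

\begin{proof}
By Hopf's inequality \cite{hopf}, the two leading eigenvalues of a positive matrix $M$ satisfy $|\lambda_2|/\lambda_1\leq\tau(M)$. The Birkhoff coefficient is submultiplicative and invariant under transposition. Taking $M=g^{\mathrm T}g$ gives $\sigma_2(g)/\sigma_1(g)\leq\tau(g)$ for positive $g$, and the first claim follows from \eqref{basic}.

We use two results of Furstenberg and Kifer \cite{fk}. The top exponent of a block triangular set is the largest of the top exponents of its diagonal blocks. For an irreducible set, the average one-step expansion with respect to any stationary measure on projective space equals the top exponent. Choose an irreducible block $\pi$ with exponent $\Lambda$. For any unit vectors $v_m$, every limit point of $\frac1m\E\log|\pi(G_m)v_m|$ is such an average, by the Krylov--Bogolyubov argument. Hence the quantity in \eqref{chi} tends to $\Lambda$ as $m\to\infty$.

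Now assume \eqref{chi} and put $\alpha=2\gamma/\chi$. For a unit vector $v$, the variable $\log|\pi(G_m)v|$ has mean at least $m\chi$ and modulus at most $m\log K$. Hoeffding's lemma gives
$$\E|\pi(G_m)v|^{-\alpha}\leq\exp\big(-\alpha m\chi+\tfrac12\alpha^2m^2\log^2K\big)\leq e^{-\gamma m}.$$
By independence $\E\norm{G_{ml}}^{-\alpha}\leq e^{-\gamma ml}$ for all $l$. Take $l=\lceil n/m\rceil$, so that $\norm{G_n}\geq K^{-m}\norm{G_{ml}}$. Since $\alpha\leq\kappa$ and $\alpha m\log K\leq\chi/\log K\leq1$, we get
\[\E\rho(G_n)\leq\E\norm{G_n}^{-\alpha}\leq K^{\alpha m}e^{-\gamma n}\leq e^{1-\gamma n}.\qedhere\]
\end{proof}

\subsection{Estimates on the running time}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Let $t\leq N$. If $e_t(a,h)$ or $f_t(a,b)$ is non-zero, then $h$ or $b$ respectively is one of the $V_N$ matrices in the statement. Compute the lists of non-zero values of $e_t(a,\cdot)$ and $f_t(a,\cdot)$ recursively from \eqref{rec f} and \eqref{rec e}, starting from $a=*$ and storing each list. A new top $b$ is needed only after it has appeared in a list $f_s(a,\cdot)$, so the matrices need not be known in advance.

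There are $O(NV_N)$ pairs $(t,a)$. Each involves $O(kNV_N^2)$ terms, and each term is placed in its list with $O(V_N)$ comparisons of matrices. The polynomials in \eqref{rec F} have at most $(N+1)^{d^2}$ coefficients, so all of them can be found with $N^{O_d(1)}V_N^2$ operations. The same bound holds for \eqref{rec E}, which we need only modulo $z^2$. Finally \eqref{moments} gives $\Lambda_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\Lambda=0$ there is nothing to compute. Otherwise $N=O(n)$ suffices, and we must bound $V_N$ and control the rounding.

In case (a) there is $\eta>0$ such that $\norm{g-I}\geq\eta$ for all $g\neq I$ in the group. By \eqref{basic}, distinct elements satisfy
\begin{equation}\label{sep}
\norm{g-g'}\geq\eta\norm g^{1-d}.
\end{equation}
Comparing volumes in $\R^{2d^2}$ gives $V_N=O(T^{2d^3})$, which is polynomial in $N$. All matrices that the algorithm meets are products of length $O(N)$, so by \eqref{sep} their equality can be decided from $O(N)$ digits.

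In case (b), a product $g$ of length $l\geq1$ has $\norm g\leq K^l$ and $\norm g^{-2}\leq\rho(g)\leq C\theta^l$. So Assumption \ref{ass} holds, and products of norm at most $2KT$ have length $O(\log N)$. Run the construction with words in place of matrices, regarding different words as different objects. Nothing in \S\ref{sec approx} changes, the number of objects is $k^{O(\log N)}$, and equality is decided exactly.

In both cases, when an object is first met we approximate its norm to within $T/4$, call it small if the result is at most $3T/2$, and store this verdict. This is a permissible division into small and large. What remains is a polynomially long sequence of arithmetic operations and logarithms. The exact intermediate values are at most $\exp(N^{O(1)})$ in modulus, and all divisors and arguments of logarithms are at least $\exp(-N^{O(1)})$. Each operation thus magnifies errors by a factor of at most $\exp(N^{O(1)})$, and polynomially many digits of working precision suffice. The last sentence of the corollary is checked in \S\ref{eg}.
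\end{proof}

\section{Examples}\label{eg}

\begin{exam}[Fuchsian and Kleinian groups]
Assumption \ref{ass} is automatic in $\SL_2(\C)$, so Corollary \ref{cor} applies to every discrete subgroup. The group may have torsion or cusps, and need not be geometrically finite. For instance $\A$ may be any finite subset of $\SL_2(\Z[i])$. For the standard base point $o$ of hyperbolic space we have $\norm g^2=2\cosh\operatorname{dist}(o,go)$, so $2\Lambda$ is the drift of the random walk.
\end{exam}

\begin{exam}[Real and complex hyperbolic groups]
An element of $\mathrm{SO}(m,1)$ or $\mathrm{SU}(m,1)$ has singular values $e^t,1,\ldots,1,e^{-t}$. Hence $\sigma_2(g)/\sigma_1(g)\leq\sqrt{m+1}/\norm g$, and Assumption \ref{ass} holds on the whole group.
\end{exam}

\begin{exam}[Anosov groups]
By \cite{klp,bps}, a finitely generated linear group is projective Anosov if and only if $\sigma_2(g)/\sigma_1(g)$ decays exponentially in the word length of $g$. Such a group is discrete. It satisfies Assumption \ref{ass} because $\norm g$ grows at most exponentially in the word length. If each exterior power $\wedge^j$ with $1\leq j<d$ is projective Anosov, as for Hitchin representations, then all $d$ Lyapunov exponents are computable in polynomial time.
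\end{exam}

\begin{exam}[Discreteness alone is not enough]
Let $A_1,\ldots,A_7$ be a counterexample from Theorem \ref{hard}, scaled to have determinant one, with exponent $\Lambda$. Let $C_1,\ldots,C_7$ freely generate a subgroup of $\SL_2(\Z)$. For a large integer $t$ the matrices $tA_i\oplus t^{-1}C_i$ have top exponent $\Lambda+\log t$. They generate a discrete group, as one sees from the second block. So unless $\FP=\shP$, neither of the two hypotheses in Corollary \ref{cor}(a) can be deleted.
\end{exam}

\section{Arbitrary $2\times2$ matrices}\label{further}

We now prove Theorem \ref{hard}. The upper bounds are quickly dealt with. By \eqref{increment} and Lemma \ref{decay}, it suffices to compute $L_N$ and $L_{N-1}$ to within $2^{-n-2}$ for some $N=O(n)$. Each is a sum of $\exp(O(n))$ non-negative terms. From $O(n)$ digits of the data, each term can be approximated well enough in polynomial time by a non-negative integer multiple of $2^{-Cn}$. The sum of these integers is a $\shP$ function of the digits. So $\Lambda$ is computable in time $\exp(O(n))$, and in polynomial time if $\FP=\shP$.

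For the lower bounds we arrange that certain words send an attracting direction exactly to a repelling one. Such tangencies are known to limit the regularity of $\Lambda$; see \cite{bd}. Here the response of $\Lambda$ to a small perturbation will count these words, and they will encode the satisfying assignments of a formula. The form of Theorem \ref{hard}(a) is modelled on Friedman's theorem on integration \cite{fr}. The notation below is independent of \S\S\ref{prel}--\ref{est}.

\subsection{The matrices}

Let $\lambda$ be a small negative power of $4$, to be fixed later. Until then, the constants implied by $O$ and $\asymp$ are absolute. For real parameters $u,b$ put $\Phi=\left(\begin{smallmatrix}2&1\\3&3\end{smallmatrix}\right)$ and give probability $\frac17$ to each of
$$S_a=\begin{pmatrix}\lambda&a\\0&1\end{pmatrix}\ \ (a=0,1,2,3,u),\qquad
H=\Phi\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}\Phi^{-1},\qquad
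B=\Phi\begin{pmatrix}\sqrt\lambda&-\sqrt\lambda\,b\\0&1\end{pmatrix}.$$
Matrices act on $\R\cup\{\infty\}$ as M\"obius maps. With $\psi(y)=\Phi^{-1}(y)=\frac{3y-1}{2-3y}$ we have
$$S_a(y)=\lambda y+a,\qquad\psi(Hy)=\lambda^{-1}\psi(y),\qquad\psi(By)=\sqrt\lambda\,(y-b).$$
Let $J$ be the closed $\frac1{10}$-neighbourhood of $\{\frac13,\frac23\}$. Outside $J$ we have $|\psi|\asymp1$.

The maps $S_0$ and $H$ are hyperbolic and have no common fixed point, so the set is strongly irreducible and proximal. Consequently $\Lambda$ is continuous in $(u,b)$ \cite{fk}. Moreover, by Le Page's theorem \cite[Part A, Proposition V.2.3]{bl}, for each $(\lambda,u,b)$ and all small $\varepsilon>0$ there are $C$ and $\theta<1$ such that
\begin{equation}\label{lepage}
\E\operatorname{dist}(G_ny,G_ny')^{\varepsilon}\leq C\theta^n\operatorname{dist}(y,y')^\varepsilon
\end{equation}
in the chordal metric. The same holds for the inverse matrices.

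A \emph{pattern} is a triple $(P,U,\beta)$ with the following properties.
\begin{itemize}
\item $P$ and $U$ are finite, $P\subset3\N_0$ and $\{0,1\}\subset U\subset3\N_0\cup\{1\}$.
\item No integer is the sum of an element of $P$ and an element of $U$ in more than three ways.
\item $\beta\colon\N_0\to\{0,\ldots,4\}$ has finite support contained in $3\N_0\cup(P+1)$.
\end{itemize}
Note that $\beta_e\beta_{e+1}\neq0$ forces $e\in P$. The pattern determines the parameters
$$u=\sum_{e\in U}\lambda^e,\qquad b=\sum_e\beta_e\lambda^e.$$
A \emph{size} of the pattern is any $L_0\in3\N$ such that $U$, $P+U$ and the support of $\beta$ lie in $[0,L_0-1)$. For $X\subset\N_0$ let $n_X(e)=\#\{p\in X:e-p\in U\}$. A \emph{solution} is a set $X\subset P$ such that $\beta_e-n_X(e)$ belongs to $\{0,1,2,3\}$ for all $e$ and vanishes for $e\in X$.

For a word $\ba=a_0\ldots a_{r-1}$ in the symbols $0,1,2,3,u$, write $S_\ba=S_{a_0}\cdots S_{a_{r-1}}$ and $X=\{p:a_p=u\}$. Then
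$$S_\ba(z)=\sum_{e\geq0}c_e\lambda^e+\lambda^rz,$$
where $c_e=n_X(e)+a_e$ if $e<r$ and $e\notin X$, and $c_e=n_X(e)$ otherwise. We say that $\ba$ \emph{matches} $b$ if $c_e=\beta_e$ for all $e<r$. Prefixes of matching words also match.

\begin{lma}\label{digits}
\leavevmode
\begin{enumerate}
\item[(i)] If $z\in J$ and the longest matching prefix of $\ba$ has length $v$, then $|S_\ba(z)-b|\asymp\lambda^v$.
\item[(ii)] For $r\geq L_0$ the matching words of length $r$ are in bijection with the solutions, and each of them satisfies $S_\ba(z)=b+\lambda^rz$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) If $p\in X$ and $p+1<v$ then $\beta_p\beta_{p+1}=c_pc_{p+1}\neq0$, so $p\in P$. Hence $c_{v+s}\leq3+3+(s+2)$ for $s\geq0$, and
$$S_\ba(z)-b=\lambda^v\big(c_v-\beta_v+\lambda^{r-v}z+O(\lambda)\big).$$
If $v<r$ then $c_v-\beta_v$ is a bounded non-zero integer. If $v=r$ we use instead that $z$ is bounded away from the integers.

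(ii) In a matching word, $p\in X$ implies $\beta_p\neq0$. Thus $p+1<r$, and $p\in P$ as above. It follows that $X$ is a solution and that $c_e=\beta_e$ for every $e$. Conversely a solution $X$ determines the remaining letters $a_e=\beta_e-n_X(e)$.
\end{proof}

Take base points $x_0\in[10,11]$ and $y_0\in\Phi([\lambda^{-1},2\lambda^{-1}])$. The factor $\sqrt\lambda$ in $B$ prevents unwanted cancellation, as the next lemma shows.

\begin{lma}\label{orbits}
Let $(u,b)$ come from a pattern and let $w$ be a word in the seven matrices.
\begin{enumerate}
\item[(i)] If $w$ does not begin with some $S_a$, then $w(y_0)\in J$.
\item[(ii)] If $w$ does not end with $H$, then $w^{-1}(x_0)\notin J$. Hence if $w$ ends with exactly $i$ letters $H$, then $|\psi(w^{-1}x_0)|\asymp\lambda^i$.
\end{enumerate}
\end{lma}

\begin{proof}
Both parts are proved by induction on the length.

(i) Write $w=H^iw'$ with $i$ maximal. It is enough to show that $|\psi(wy_0)|$ is very small or very large. If $w'$ is empty it is at least $\lambda^{-1}$. Otherwise $w'=BS_\ba w''$ or $w'=S_\ba w''$, where $\ba$ is maximal, and $w''(y_0)\in J$ by induction. In the first case Lemma \ref{digits} gives $|\psi(wy_0)|\asymp\lambda^{v-i+1/2}$, and the exponent has modulus at least $\frac12$. In the second case $i\geq1$ and $w'(y_0)$ is within $O(\lambda)$ of an integer, so $|\psi(wy_0)|\asymp\lambda^{-i}$.

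(ii) Write $w=w'S_\ba$ with $\ba$ maximal, and suppose that $z=w^{-1}(x_0)\in J$. Then $S_\ba(z)=(w')^{-1}(x_0)$. If $w'$ is empty, this contradicts $S_\ba(z)\leq4$. If $w'$ ends with $H$, then $\ba$ is not empty. The left side is then within $O(\lambda)$ of an integer, while by induction the right side is within $O(\lambda)$ of $\frac13$, which is impossible. If $w'=w''B$, then
$$\sqrt\lambda\,(S_\ba(z)-b)=\psi\big((w'')^{-1}x_0\big).$$
By Lemma \ref{digits} and induction, the two sides have moduli $\asymp\lambda^{v+1/2}$ and $\asymp\lambda^i$ for integers $v$ and $i$. This is again impossible.
\end{proof}

\subsection{Counting solutions with $\Lambda$}

Consider a pattern of size $L_0$ with $M\geq1$ solutions. Put $L=3L_0$ and $b'=b+\lambda^L$. Then $(u,b')$ comes from a pattern with the same solutions, which we call the \emph{perturbed} pattern. Let $\Lambda$ and $\Lambda'$ be the two exponents, and define
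$$\Delta=\frac{7\cdot49^L}{M}(\Lambda-\Lambda').$$

Take independent random letters $g_n$, $n\in\Z\setminus\{0\}$, using the parameter $b$ for $n<0$ and $b'$ for $n>0$. By \eqref{lepage} the limits
$$x=\lim_{n\to\infty}(g_{-n}\cdots g_{-1})^{-1}(x_0),\qquad y=\lim_{n\to\infty}g_1\cdots g_n(y_0)$$
exist almost surely and do not depend on the base points. Let $i$ be the number of letters $H$ at the end of $\ldots g_{-2}g_{-1}$. Let $c$ be one of $b$, $b'$, $0$ or $\lambda^j$ with $j\in3\N_0$; each of these comes from a pattern with the given $P$ and $U$. Let $v_c$ be the length of the longest prefix $S_\ba$ of $g_1g_2\ldots$ such that $\ba$ matches $c$. Lemmas \ref{digits} and \ref{orbits} give $|y-c|\asymp\lambda^{v_c}$ and $|\psi(x)|\asymp\lambda^i$. Therefore
\begin{equation}\label{W}
W_c:=\sqrt\lambda\,(y-c)-\psi(x)\quad\text{satisfies}\quad|W_c|\asymp\lambda^{\omega_c},\qquad\omega_c=\min\{v_c+\tfrac12,\,i\}.
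\end{equation}
The same holds for finite words, before the limits are taken. Put $\Psi_j=\E\log|W_0/W_{\lambda^j}|$.

\begin{prop}\label{response}
For $j\in3\N_0$ with $j\leq L_0$ we have $\Delta=49^j\Psi_j+O((49\lambda)^j)$. Moreover $\Psi_0=\frac4{343}\log\frac1\lambda+O(1)$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{difference}
\Lambda-\Lambda'=\tfrac17\,\E\log|W_b/W_{b'}|.
\end{equation}
Let $[g]=(1,-x_0)\,g\,(y_0,1)^{\mathrm T}$. This is a polynomial in $x_0,y_0$ whose coefficients are, up to sign, the entries of $g$. So the average of $\log|[g]|$ over the two intervals of base points differs from $\log\norm g$ by an amount bounded independently of $g$.

In a random product of length $n$, change $b'$ to $b$ one position at a time, from left to right. Nothing happens unless the letter in that position is $B$, which has probability $\frac17$. If the product is $w_1Bw_2$, then $(1,-x_0)w_1\Phi$ is proportional to $(1,-\psi(w_1^{-1}x_0))$, and $w_2(y_0,1)^{\mathrm T}$ is proportional to $(w_2(y_0),1)^{\mathrm T}$. The change therefore multiplies $[w_1Bw_2]$ by $W_b/W_{b'}$, formed from the finite words $w_1,w_2$. Sum the expected logarithms over the $n$ positions, average over the base points and divide by $n$. By \eqref{W} the logarithms are bounded by a multiple of $1+i$, so dominated convergence gives \eqref{difference}.

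Let $r=\min\{v_b,i\}$. By Lemma \ref{digits}(ii), the event $r\geq s$ has probability $M49^{-s}$ for $s\geq L_0$. Conditionally on $r\geq L-j$ we have
$$y=b+\lambda^{L-j}\tilde y,\qquad\psi(x)=\lambda^{L-j}\psi(\tilde x),$$
where $(\tilde x,\tilde y)$ has the law of $(x,y)$. This event thus contributes exactly $M49^{j-L}\Psi_j$ to the expectation in \eqref{difference}. If $r<L-j$, then $W_{b'}/W_b=1+O(\lambda^{L-r})$ by \eqref{W}. Provided that $\lambda\leq49^{-3}$, the remaining contribution is
$$O\Big(\lambda^{2L_0}+\sum_{s=L_0}^{L-j-1}M49^{-s}\lambda^{L-s}\Big)=O\big(M49^{-L}(49\lambda)^j\big).$$
This proves the first claim.

For the second, \eqref{W} gives $\Psi_0=(\E\omega_1-\E\omega_0)\log\frac1\lambda+O(1)$, and
$$2\E\omega_c=\sum_{s\geq0}\mathbb P(v_c\geq s)7^{-s-1}+\sum_{s\geq1}\mathbb P(v_c\geq s)7^{-s}.$$
Exactly one word of each length matches $0$. The same is true for $1$, except that both of the one-letter words $1$ and $u$ match it. Hence $\E\omega_1-\E\omega_0=\frac12\cdot\frac17(\frac1{49}+\frac17)=\frac4{343}$.
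\end{proof}

We now fix $\lambda$ so small that all of the above holds and, by the case $j=0$,
\begin{equation}\label{rough}
0.9\,c_*\leq\Delta\leq1.1\,c_*,\qquad c_*=\tfrac4{343}\log\tfrac1\lambda,
\end{equation}
for every pattern with a solution. To count exactly we also need $\Delta$ to be almost independent of the pattern.

\begin{lma}\label{holder}
Fix a pattern with parameters $(\hat u,\hat b)$. There are $C,\varepsilon>0$ and numbers $\hat\Psi_j$ such that $|\Psi_j-\hat\Psi_j|\leq C\delta^\varepsilon$ for all $j\in3\N_0$ and all patterns with $|u-\hat u|,|b-\hat b|,|b'-\hat b|\leq\delta$.
\end{lma}

\begin{proof}
Define $\hat x,\hat y,\hat W_c$ and $\hat\Psi_j$ from the same random letters, using $(\hat u,\hat b)$ throughout. Take $\varepsilon$ so small that $\lambda^{-2\varepsilon}<7$ and that \eqref{lepage} holds with exponent $2\varepsilon$ for the fixed matrices and their inverses. Change the letters to their fixed versions one at a time, starting with $g_{\pm1}$, and apply \eqref{lepage} to the letters already changed. Summing the resulting geometric series gives
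$$\E\operatorname{dist}(x,\hat x)^{2\varepsilon}+\E\operatorname{dist}(y,\hat y)^{2\varepsilon}\leq C\delta^{2\varepsilon}.$$
As $y,\hat y,\psi(x),\psi(\hat x)$ are bounded, $\E|W_c-\hat W_c|^{2\varepsilon}\leq C\delta^{2\varepsilon}$. For $c\in\{0,\lambda^j\}$, \eqref{W} gives
$$\big|\log|W_c/\hat W_c|\big|\leq\log\big(1+C\lambda^{-i}|W_c-\hat W_c|\big)\leq C\lambda^{-\varepsilon i}|W_c-\hat W_c|^\varepsilon.$$
Since $\E\lambda^{-2\varepsilon i}<\infty$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Encoding a formula}

Let $F$ be a 3-CNF formula with $m\geq2$ clauses in which every variable occurs. Write $\#F\leq8^m$ for its number of satisfying assignments.

\begin{lma}\label{encode}
Given $F$ and a pattern of size $Q$ with $M$ solutions, one can construct in time polynomial in $m$ and $Q$ a pattern of size $O(Qm\log^2m)$ with $M(1+\#F)$ solutions, without changing $U$ or $\beta$ on $[0,Q)$.
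\end{lma}

\begin{proof}
Take a new variable $z$ and a circuit for ``either $z$ and $F$ are true, or all variables including $z$ are false''. Introducing a variable for each gate gives a formula $F^*$ with $O(m)$ clauses and exactly $1+\#F$ satisfying assignments. By repeating literals we give each clause exactly three.

We lay out $F^*$ on Boolean \emph{cells} in an array with $2^h=O(m)$ columns. Row $0$ has one cell for each occurrence of a literal. The three cells of a clause are adjacent, and we require at least one of them to be true. Choose a permutation of the columns which makes the occurrences of each variable consecutive. By Bene\v s's theorem \cite{be} it is a product of $2h-1$ permutations, each of which alters only one binary digit of the column number. Following these permutations gives each occurrence a cell in each of the rows $1,\ldots,2h-1$, and we require successive cells to be unequal. In row $2h-1$ consider two adjacent occurrences of one variable. If their signs are opposite, we require the cells to be unequal. If not, we add a cell in row $2h$, in the column of the left one, and require it to be unequal to both. The assignments to cells which meet all these requirements correspond bijectively to the satisfying assignments of $F^*$.

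Number the position in row $r$ and column $s$ by $r2^h+s$. The cells then form a set $Z\subset[0,S)$ with $S=O(m\log m)$. Write ``unequal'' as ``at least one is true'' together with ``at most one is true''. The differences within constrained pairs are $1$, $2^h$ or $2^h\pm2^s$ with $s<h$. So the constraints fall into $O(\log m)$ types $l=1,2,\ldots$, with the following property. There is $\Sigma_l\subset[0,S)$, of cardinality at most three, such that each constraint of type $l$ concerns the cells $e-\Sigma_l$ for some $e\in Z$, and either all say ``at least one'' or all say ``at most one''.

Enlarge $P$ and $U$ by the sets
$$P_1=Q(S+Z),\qquad U_1=\bigcup_lQ(4lS+\Sigma_l).$$
The four sets $P+U$, $P_1+U$, $P+U_1$ and $P_1+U_1$ lie respectively in the disjoint sets
$$[0,Q),\quad[QS,2QS),\quad\bigcup_l[4lQS,(4l+1)QS),\quad\bigcup_l[(4l+1)QS,(4l+3)QS).$$
Elements of the second and third have only one representation, and there we put $\beta=1$. This imposes no condition on a solution. An element $Q((4l+1)S+e)$ of the fourth has one representation for each cell in $e-\Sigma_l$. There we put $\beta=4$ if these cells carry an ``at least one'' constraint of type $l$, $\beta=1$ if they carry an ``at most one'' constraint of type $l$, and $\beta=3$ otherwise. The condition $\beta-n_X\in\{0,1,2,3\}$ then expresses exactly the constraint, or nothing in the last case. Elsewhere on $[Q,\infty)$ put $\beta=0$.

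The result is a pattern. Its solutions are the unions of an old solution with a subset of $P_1$ whose cells, taken as the true ones, meet all the constraints.
\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{hard}}

For (a) assume $\FP\neq\shP$ and consider the time bounds $t(n)=Cn^C$. For (b) assume the exponential time hypothesis and consider $t(n)=C\exp(n/\log^3n)$. Here $C\in\N$ and $n\geq2$, so in each case there are countably many pairs of a machine and a time bound. We answer oracle queries by truncating the expansions of $u$ and $b$ in base $\lambda^{-1}$.

Let $\mathcal P$ be a pattern which has a solution, and let $Q_0$ be a size of it. An \emph{extension} of $(\mathcal P,Q_0)$ is a pattern which has a solution and has the same $U$ and $\beta$ on $[0,Q_0)$. We claim that each machine, with each time bound, fails on some extension for some $n$.

Suppose not. Given $F$, apply Lemma \ref{encode} with a size $Q\geq Q_0$ to obtain a pattern $\mathcal P_1$ of size $L_0=O(Qm\log^2m)$. We regard $L_0\geq Q$ as a size of $\mathcal P$ too. Both patterns and their perturbations are extensions. The ratio of the two values of $\Lambda-\Lambda'$ is
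$$(1+\#F)\,\Delta_1/\Delta,$$
where $\Delta_1$ and $\Delta$ belong to $\mathcal P_1$ and $\mathcal P$. By \eqref{rough}, four runs of the machine with $n=O(L_0)$ give this ratio with relative error at most $2^{-L_0}$.

In case (b) take $Q=Q_0$. By \eqref{rough} the ratio is at most $\frac{11}9$ if $\#F=0$ and at least $\frac{18}{11}$ otherwise. Since $n=O(m\log^2m)$, we decide satisfiability in time $\exp(O(m/\log m))$, a contradiction.

In case (a) take $Q=3m^2$ and $j=3m$, for $m$ large. Apply Proposition \ref{response}, and Lemma \ref{holder} with $\mathcal P$ as the fixed pattern and $\delta=O(\lambda^Q)$. Both $\Delta$ and $\Delta_1$ equal
$$49^j\hat\Psi_j+O\big((49\lambda)^j+49^j\lambda^{\varepsilon Q}\big),$$
where the constant now depends on $\mathcal P$. With \eqref{rough} this gives $\Delta_1/\Delta=1+o(8^{-m})$. Rounding the ratio yields $\#F$ in polynomial time. As computing $\#F$ is $\shP$-complete \cite{va}, this is again a contradiction, and the claim is proved.

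Start with $P=\emptyset$, $U=\{0,1\}$ and $\beta=0$, which has one solution, and treat the pairs of a machine and a time bound in turn. At each stage pass to an extension on which the machine fails for some $n$: either it does not halt within $t(n)$ steps, or its error exceeds $2^{-n}$. This run depends on finitely many digits, and $\Lambda$ is continuous. So the failure persists for all $(u,b)$ which share sufficiently many digits with the extension. Choose the next $Q_0$ larger than this number of digits and larger than the previous $Q_0$. The parameters converge, and on the seven limiting matrices every machine fails with every time bound. \qed

\end{document}
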